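\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{observation}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}

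\begin{document}

\title{On the Smallest Integral Generator of a Number Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the least Mahler measure $M(\cO_K)$ of an algebraic integer generating a number field $K$ in terms of the absolute discriminant $D_K$.
We prove that $M(\cO_K)\le(8/\pi)^sD_K^{1/2}$ whenever $K$ is not a CM field, where $s$ is the number of complex places. For these fields, Ruppert's square-root bound is therefore attained by a monic polynomial.
We also prove that the exponent $1/2$ is optimal in every degree $n\ge3$ and every signature, even among fields with Galois group $S_n$.
For cubic fields the bound is sharp up to a constant, which answers a question of Eldredge and Petersen \cite[Question 1.3]{EP}.
The proofs combine a covering argument, quantitative nondivergence, and the arithmetic of binary forms.
\end{abstract}
\maketitle

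\section{Introduction}\label{sec: introduction}

Let $K$ be a number field of degree $n$ with $r$ real and $s$ complex places, let $\cO_K$ be its ring of integers, and let $D_K$ be the absolute value of its discriminant. The Mahler measure of an algebraic number $\alpha$ whose minimal polynomial over $\ZZ$ is $a\prod_i(x-\alpha_i)$ is $M(\alpha):=|a|\prod_i\max(1,|\alpha_i|)$. Set
\begin{align*}
M(K)&:=\min\{M(\alpha):\alpha\in K,\ \QQ(\alpha)=K\},\\
M(\cO_K)&:=\min\{M(\alpha):\alpha\in\cO_K,\ \QQ(\alpha)=K\}.
\end{align*}
Up to factors depending on $n$, these are the heights of the smallest polynomial and of the smallest monic polynomial in $\ZZ[x]$ that define $K$.

Ruppert \cite[Question 2]{Ruppert} asked whether $M(K)\ll_nD_K^{1/2}$. This was recently proved by Bhargava and Vemulapalli \cite{BV1} and, using a zero-free half-plane for Dedekind zeta functions, by Frei, Sofos and Widmer \cite{FSW}. The exponent is optimal for even $n$ \cite{Widmer}, while for odd $n$ it can be lowered to $(n-1)/(2n-1)$ \cite{BV2}. The polynomials constructed in these works are in general not monic, and less is known about $M(\cO_K)$. One always has $M(\cO_K)\le D_K$ \cite[Lemma 7.1]{PW}, and Vaaler and Widmer \cite{VW} showed that
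\begin{equation}\label{eq: VW}
M(\cO_K)\le(2/\pi)^sD_K^{1/2}
\end{equation}
whenever $K$ has a real place.

In this paper we determine the optimal exponent of $D_K$ in the monic problem. For every signature with $n\ge3$ the picture is as follows:
\begin{itemize}
\item Every field which is not CM satisfies $M(\cO_K)\ll_nD_K^{1/2}$.
\item Infinitely many fields with Galois group $S_n$ satisfy $M(\cO_K)=D_K^{1/2-o(1)}$.
\item If $r=0$, then infinitely many CM fields satisfy $M(\cO_K)\gg_nD_K$.
\end{itemize}
The last of these statements is known, see \cite[\S2.3]{AVW}. We prove the first two.

\subsection{Upper bounds}

Recall that a \emph{CM field} is a totally complex quadratic extension of a totally real field. Akhtari, Vaaler and Widmer \cite{AVW} asked whether \eqref{eq: VW} holds for totally complex fields. They proved it for fields containing a non-real root of unity, and showed that a field violating it is Galois over its maximal totally real subfield. This leaves many fields that are not CM. For such fields they obtained an integral generator whose size depends on an auxiliary integer of $K$ that is not totally real. We remove this dependence.

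\begin{thm}\label{thm: upper}
Let $K$ be a number field which is not a CM field. Then
\[
M(\cO_K)\le(8/\pi)^sD_K^{1/2}.
\]
If, in addition, $K/\QQ$ is not Galois, then \eqref{eq: VW} holds.
\end{thm}

\begin{remark}[The constant is absolute]
The absolute Weil height of a generator $\alpha$ is $M(\alpha)^{1/n}$. Hence every field which is not CM has an integral generator of Weil height at most $1.6\,D_K^{1/(2n)}$. This is within a factor $2$ of the height asked for in \cite{AVW}.
\end{remark}

CM fields have to be excluded from Theorem \ref{thm: upper}.

\begin{ex}\label{ex: CM}
If $K$ is a CM field with maximal totally real subfield $F$, then $M(\cO_K)\ge4^{-s}D_F^{-2}D_K$.
\end{ex}

We recall the short proof in \S\ref{sec: example}.

\subsection{Lower bounds}

Eldredge and Petersen \cite{EP} found cubic fields with $M(\cO_K)\asymp D_K^{1/3}$. They asked in \cite[Question 1.3]{EP} whether there is $c>0$ such that $M(\cO_K)>cD_K^{1/2}$ for infinitely many cubic fields. Dubickas \cite{Dubickas} extended their examples to every degree, with the exponent $1/n$, and Paudel, Petersen and Wang \cite{PPW} studied which smaller exponents occur. Larger exponents were obtained from extensions of a fixed subfield: $1/2$ for even $n$ \cite{Widmer}, and $1/3$ for $n$ divisible by $3$ \cite{BV2}. To our knowledge, no exponent above $1/3$ was known in any odd degree, and none above $1/n$ in prime degree $n$.

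\begin{de}
A field of degree $n$ is an \emph{$S_n$-field} if the Galois group of its normal closure is $S_n$.
\end{de}

The only proper subfield of an $S_n$-field is $\QQ$. So every irrational element is a generator, and for $n\ge3$ the field is not CM.

\begin{thm}\label{thm: lower}
Let $n=r+2s\ge3$. There are $c,C>0$, depending only on $n$, and infinitely many $S_n$-fields $K$ of signature $(r,s)$, such that
\[
M(\cO_K)\ge\frac{c\,D_K^{1/2}}{(\log D_K)^{C(r+s-2)}}.
\]
\end{thm}

The logarithm disappears when $r=s=1$, so the question of Eldredge and Petersen has a positive answer.

\begin{cor}
There is $c>0$ such that $M(\cO_K)>cD_K^{1/2}$ for infinitely many cubic fields $K$.
\end{cor}

\begin{remark}[Monic and non-monic polynomials]\label{rem: gap}
The fields that we construct satisfy $M(K)\ll_nD_K^{1/(2n-2)}$, which is the smallest possible order of magnitude \cite{Silverman}. Thus $M(K)$ and $M(\cO_K)$ can lie at opposite ends of the range of exponents available to fields which are not CM.
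\end{remark}

The generator behind \eqref{eq: VW} is, up to sign, a Pisot number. For Pisot numbers that bound is sharp up to a constant in every signature.

\begin{thm}\label{thm: pisot}
Let $n=r+2s\ge3$. There are $c>0$, depending only on $n$, and infinitely many $S_n$-fields $K$ of signature $(r,s)$ with the following property. If $\alpha\in\cO_K\setminus\ZZ$ has absolute value greater than $1$ at only one archimedean place, then $M(\alpha)\ge cD_K^{1/2}$.
\end{thm}

\subsection{Further research}

We do not prove \eqref{eq: VW} with its exact constant for all Galois fields which are not CM. The groups that escape our argument have many involutions, see Remark \ref{rem: involutions}. We expect that they are not true exceptions.

\begin{conj}
The inequality \eqref{eq: VW} holds for every number field which is not a CM field.
\end{conj}

It would also be interesting to decide whether the logarithm in Theorem \ref{thm: lower} is needed when $r+s\ge3$. The first open case is that of totally real cubic fields.

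\subsection{Overview of the paper}

An integer has small Mahler measure when it lies in one of a family of boxes in $K\otimes\RR$. For the upper bound we move continuously through this family. For the lower bound we show that, for a random field of a suitable kind, all the boxes are free of irrational integers. The ingredients are the following.

\begin{itemize}
\item {\bf Field theory:} In \S\ref{sec: two places} we show that, in the relevant case, an integer which is large at only two suitably chosen places generates either $K$ or one of at most three subfields. The case of one place is taken from \cite{AVW}.
\item {\bf Topology:} In \S\ref{sec: proof upper} we cover a path of boxes by closed sets labelled by these subfields. Two of the sets must meet, and this yields Theorem \ref{thm: upper}. It is a one-dimensional instance of the covering method for diagonal orbits of McMullen \cite{Mc}. Connectedness of the space of archimedean scalings is also used in \cite[\S3]{BV1}, where it leads to non-integral generators.
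\item {\bf Binary forms:} In \S\ref{sec: duality} we choose the fields, using the squarefree sieve of Bhargava, Shankar and Wang \cite{BSW}. Trace duality, which also underlies \cite{BV1,BV2}, turns the existence of a small integer into a condition on the roots of the defining polynomial.
\item {\bf Homogeneous dynamics:} In \S\ref{sec: minima} we use the theorem of Kleinbock and Margulis \cite{KM} to show that this condition holds on a set of small measure. In \S\ref{sec: counting} we deduce that few integer polynomials have their roots there. Nondivergence was applied to the distribution of conjugate algebraic numbers in \cite{BBG}, and was used to isolate an exceptional set in a counting problem in \cite{BY}.
\end{itemize}
Theorems \ref{thm: lower} and \ref{thm: pisot} are deduced in \S\ref{sec: proof lower}.

\section{Integers that are large at two places}\label{sec: two places}

In this section and the next one, $K$ is totally complex and $s\ge2$. All places are archimedean. For a place $v$ choose an embedding $\sigma_v:K\to\CC$ inducing it, and write
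\[
|\alpha|_v:=|\sigma_v(\alpha)|,\qquad F_v:=\sigma_v^{-1}(\RR).
\]
Then $F_v$ is a proper subfield of $K$. For $0\ne\alpha\in\cO_K$ let
\[
S(\alpha):=\{v:|\alpha|_v\ge1\},\qquad H(\alpha):=\prod_v\max(1,|\alpha|_v)^2.
\]
The set $S(\alpha)$ is nonempty, since the norm of $\alpha$ is a nonzero integer. If $\alpha$ generates $K$, then $H(\alpha)=M(\alpha)$.

\begin{observation}\label{obs: fibers}
The $2\#S(\alpha)$ embeddings $\sigma$ with $|\sigma(\alpha)|\ge1$ form a union of fibers of the restriction map $\Hom(K,\CC)\to\Hom(\QQ(\alpha),\CC)$. Each fiber has $[K:\QQ(\alpha)]$ elements.
\end{observation}

\begin{lem}[{\cite[Lemma 3.2]{AVW}}]\label{lem: one place}
If $S(\alpha)=\{v\}$ and $\QQ(\alpha)\ne K$, then $\QQ(\alpha)=F_v$ and $[K:F_v]=2$.
\end{lem}

\begin{proof}
By Observation \ref{obs: fibers}, $\{\sigma_v,\bar\sigma_v\}$ is a fiber. Hence $\QQ(\alpha)$ has index $2$ and is contained in $F_v\ne K$.
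\end{proof}

For the rest of the section assume that
\begin{equation}\label{eq: index two}
[K:F_v]=2\quad\text{for every place }v,
\end{equation}
and let $c_v$ be the nontrivial automorphism of $K/F_v$. Then $\sigma_v\circ c_v=\bar\sigma_v$. The group $\Aut(K)$ acts on the places by the rule $|g\alpha|_{gv}=|\alpha|_v$. It acts freely on the embeddings, so the stabilizer of $v$ is $\{1,c_v\}$.

Suppose that $v,w$ are places with $F_v\ne F_w$. Then only the identity fixes both $v$ and $w$. In particular,
\begin{equation}\label{eq: third place}
c_vw\notin\{v,w\},\qquad c_wv\notin\{v,w\}.
\end{equation}
For the same reason, at most one automorphism exchanges $v$ and $w$, and such an automorphism is an involution.

\begin{de}
Let $\cE(v,w)$ consist of $F_v$, $F_w$, and the fixed field of the automorphism exchanging $v$ and $w$, if there is one. It is a set of at most three subfields of index $2$.
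\end{de}

\begin{lem}\label{lem: two places}
Let $0\ne\alpha\in\cO_K$ satisfy $S(\alpha)\subset\{v,w\}$.
\begin{enumerate}
\item If $\QQ(\alpha)\ne K$, then $\QQ(\alpha)\in\cE(v,w)$.
\item If $\alpha\in F_v$, then $|\alpha|_w<1$. If $\alpha\in F_w$, then $|\alpha|_v<1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\alpha\in F_v$, then $|\alpha|_w=|\alpha|_{c_vw}<1$ by \eqref{eq: third place}. This and the symmetric statement give (2).

Assume that $\QQ(\alpha)\ne K$. By Observation \ref{obs: fibers}, the index of $\QQ(\alpha)$ is $2$ or $4$. If it is $4$, then $S(\alpha)=\{v,w\}$ and $\sigma_v(\alpha)=\bar\sigma_v(\alpha)$, which contradicts (2). So $\QQ(\alpha)$ is the fixed field of an involution $g$. Since $g$ preserves the nonempty set $S(\alpha)$, it fixes $v$, or fixes $w$, or exchanges them. This proves (1).
\end{proof}

\section{Proof of Theorem \ref{thm: upper}}\label{sec: proof upper}

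Define $R>0$ by $R^2=(2/\pi)^sD_K^{1/2}$. We use Minkowski's theorem in the following form. It follows from \cite[Chapter I, Theorem 5.3]{Neukirch} by replacing $b_v$ with $b_v+\varepsilon$ and letting $\varepsilon\to0$.

\begin{lem}\label{lem: minkowski}
Let $(b_u)_u$ be positive numbers, indexed by the places, with $\prod_ub_u=R$. For every place $v$ there is $0\ne\alpha\in\cO_K$ with $|\alpha|_v\le b_v$ and $|\alpha|_u<b_u$ for all $u\ne v$.
\end{lem}

Taking $b_u=1$ for $u\ne v$, we see that $R\ge1$ and that there is $\alpha$ with $S(\alpha)=\{v\}$ and $H(\alpha)\le R^2$. Hence, by Lemma \ref{lem: one place}, the inequality $M(\cO_K)>R^2$ implies \eqref{eq: index two}.

Given two places $v\ne w$ and $0<\rho\le1$, set $T:=\rho^{2-s}R\ge R$. For $t\in[0,1]$ let $B_t$ be the set of nonzero $\alpha\in\cO_K$ such that
\[
|\alpha|_v\le T^t,\qquad|\alpha|_w\le T^{1-t},\qquad|\alpha|_u<\rho\quad\text{for }u\ne v,w.
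\]

\begin{prop}\label{prop: overlap}
Assume that $M(\cO_K)>T^2$ and $F_v\ne F_w$. Then, for every $t$, each element of $B_t$ generates a field in $\cE(v,w)$. Moreover, there are $t\in[0,1]$ and $\alpha,\beta\in B_t$ with $\QQ(\alpha)\ne\QQ(\beta)$.
\end{prop}

\begin{proof}
Since $T\ge R$, the condition \eqref{eq: index two} holds. An element $\alpha\in B_t$ has $H(\alpha)\le T^2$, so it does not generate $K$. The first assertion now follows from Lemma \ref{lem: two places}.

For $E\in\cE(v,w)$ let
\[
I_E:=\{t\in[0,1]:\text{some element of }B_t\text{ generates }E\}.
\]
The set $\bigcup_tB_t$ is finite, and each of its elements belongs to $B_t$ for a closed interval of values of $t$. Thus $I_E$ is closed. Since $T\rho^{s-2}=R$, Lemma \ref{lem: minkowski} shows that every $B_t$ is nonempty, so the sets $I_E$ cover $[0,1]$. The same lemma gives $\alpha\in B_1$ with $S(\alpha)=\{v\}$. Hence $1\in I_{F_v}$ by Lemma \ref{lem: one place}, and likewise $0\in I_{F_w}$. We have covered $[0,1]$ by finitely many closed sets, at least two of which are nonempty. By connectedness, two of them meet.
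\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm: upper}}]
If $K$ has a real place, the result is \eqref{eq: VW}. So let $K$ be totally complex and not CM; in particular, $s\ge2$. We may assume that $M(\cO_K)>R^2$, and then \eqref{eq: index two} holds. If all the fields $F_v$ were equal, their common value would be totally real and $K$ would be CM. Hence there are places $v,w$ with $F_v\ne F_w$.

Suppose that $M(\cO_K)>4^sR^2=(8/\pi)^sD_K^{1/2}$. Take $\rho=1/2$, so that $16T^2=4^sR^2$, and let $\alpha,\beta\in B_t$ be given by Proposition \ref{prop: overlap}. They generate different subfields of index $2$, so no proper subfield of $K$ contains both. Each of the four numbers
\[
\gamma=\alpha,\quad\beta,\quad\alpha+\beta,\quad\alpha-\beta
\]
is nonzero, and satisfies $S(\gamma)\subset\{v,w\}$ and
\[
H(\gamma)\le(2T^t)^2(2T^{1-t})^2=4^sR^2.
\]
So none of them generates $K$. By Lemma \ref{lem: two places}, two of them lie in the same member of $\cE(v,w)$. That field contains $\alpha$ and $\beta$, a contradiction. This proves the first assertion.

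Next, suppose that there are places $v,w$ with $F_v\ne F_w$ which are not exchanged by any automorphism, so that $\cE(v,w)=\{F_v,F_w\}$. Take $\rho=1$. Proposition \ref{prop: overlap} gives $\alpha,\beta\in B_t$ with $\QQ(\alpha)=F_v$ and $\QQ(\beta)=F_w$. By Lemma \ref{lem: two places}(2) we have $|\alpha|_w<1$ and $|\beta|_v<1$, and therefore $\alpha\beta\in B_t$. But $\alpha\beta$ lies in neither $F_v$ nor $F_w$, which contradicts Proposition \ref{prop: overlap}.

It remains to find such a pair of places when $K/\QQ$ is not Galois. In this case $\#\Aut(K)<2s$, so $\Aut(K)$ has at least two orbits on the places. If $F_v=F_w$ held whenever $v$ and $w$ lie in different orbits, then all the fields $F_v$ would be equal. Hence some pair in different orbits has $F_v\ne F_w$, as needed.
\end{proof}

\begin{remark}[Galois fields]\label{rem: involutions}
Let $K/\QQ$ be Galois and not CM, and suppose that \eqref{eq: VW} fails. The map $v\mapsto F_v$ is equivariant and nonconstant, so for fixed $v$ at least $s/2$ places $w$ have $F_w\ne F_v$. By the proof above, each of them is exchanged with $v$ by an involution. Thus at least a quarter of the elements of the Galois group are involutions.
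\end{remark}

\section{A duality criterion}\label{sec: duality}

We now turn to the lower bounds. Fix a signature $(r,s)$ with $n=r+2s\ge3$, and identify $\RR^r\times\CC^s$ with $\RR^n$. For a point $\theta$ of this space, let $\theta_1,\dots,\theta_n$ denote its $r+s$ coordinates followed by the conjugates of the $s$ complex ones. Fix a half-open, axis-parallel cube $U\subset\RR^n$ of side at most $1$, such that $\theta_1,\dots,\theta_n$ stay in $n$ pairwise disjoint closed discs as $\theta$ ranges over $U$. We write $|E|$ for the Lebesgue measure of $E\subset U$. All implied constants in \S\ref{sec: duality}--\S\ref{sec: proof lower} depend only on the signature and on $U$. Since $U$ is chosen once for each signature, they depend only on $n$.

For $k\le n+1$ let $\cP_k$ be the space of real polynomials of degree less than $k$, and let $\Lambda_k:=\cP_k\cap\ZZ[x]$. We denote by $|P|$ the Euclidean norm of the coefficient vector of $P$, and by $\vol$ the corresponding volume on $\cP_{n+1}$. The map
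\[
\Phi:(0,\infty)\times U\to\cP_{n+1},\qquad\Phi(t,\theta):=t\prod_{i=1}^n(x-\theta_i),
\]
is injective. The absolute value of its Jacobian is a constant multiple of $t^n\prod_{i<j}|\theta_i-\theta_j|\asymp t^n$. For $X\ge2^n$ and $E\subset U$ set
\[
\widehat E:=\Phi([X,2X)\times E),\qquad\cF(X):=\widehat U\cap\Lambda_{n+1}.
\]
For $f=\Phi(t,\theta)\in\cF(X)$ we write $\theta(f):=\theta$. Then
\begin{equation}\label{eq: sizes}
\vol(\widehat E)\asymp X^{n+1}|E|,\qquad|f'(\theta_i)|\asymp X,\qquad|\disc f|\asymp X^{2n-2}.
\end{equation}
The set $\widehat U$ is the dilation by $X$ of a fixed bounded set with piecewise smooth boundary, and so
\begin{equation}\label{eq: total}
\#\cF(X)=\vol(\widehat U)+O(X^n).
\end{equation}

\subsection{The fields}

Let $f=f_0x^n+\dots+f_n\in\ZZ[x]$ be irreducible over $\QQ$ of degree $n$. Let $K_f:=\QQ[x]/(f)$, and let $\vartheta\in K_f$ be the class of $x$. Set
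\[
b_k:=f_0\vartheta^k+f_1\vartheta^{k-1}+\dots+f_k,\qquad R_f:=\ZZ\oplus\ZZ b_1\oplus\dots\oplus\ZZ b_{n-1}.
\]
By \cite{BM,Nakagawa}, $R_f$ is an order in $K_f$ of discriminant $\disc f$. In particular, it is the ring of integers when $\disc f$ is squarefree.

\begin{thm}[{\cite[Theorem 1]{BSW}}]\label{thm: BSW}
Order the integral binary forms of degree $n$ by the largest absolute value of a coefficient. The forms with squarefree discriminant have a positive density. It equals the product, over all primes $p$, of the densities of the forms whose discriminant is not divisible by $p^2$.
\end{thm}

Let $\cF^*(X)$ be the set of $f\in\cF(X)$ with Galois group $S_n$ and squarefree discriminant. For such $f$, the field $K=K_f$ is an $S_n$-field of signature $(r,s)$, and
\begin{equation}\label{eq: maximal}
\cO_K=R_f,\qquad D_K^{1/2}\asymp X^{n-1}.
\end{equation}

\begin{cor}\label{cor: many fields}
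For all large $X$ we have $\#\cF^*(X)\gg X^{n+1}$.
\end{cor}

\begin{proof}
Let $\omega>0$ be the density in Theorem \ref{thm: BSW}, and choose $L$, independent of $X$, such that $\widehat U$ lies in the coefficient box $[-LX,LX]^{n+1}$. Sieving by finitely many primes shows that, as $X\to\infty$, the polynomials with squarefree discriminant have upper density at most $\omega$ both in $\widehat U$ and in its complement in the box. Their density in the whole box is $\omega$, so their density in $\widehat U$ is $\omega$ as well. Finally, all but $o(X^{n+1})$ integer polynomials in the box have Galois group $S_n$ \cite{vdW}.
\end{proof}

\subsection{Weighted norms}

\begin{de}[Weights and cells]
A \emph{weight} is a tuple $A=(A_1,\dots,A_n)$ of elements of $\{1,2,4,\dots\}$ such that $A_i=A_j$ whenever $\theta_i$ and $\theta_j$ are conjugate coordinates. For $k\le n+1$ let $\Pi_k(A)$ be the product of the $k$ largest among the numbers $A_1,\dots,A_n,1$, and let $\Pi(A):=A_1\cdots A_n$.

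For each $i\le r+s$, cut the sides of $U$ that belong to the coordinate $\theta_i$ into $A_i$ equal parts. This partitions $U$ into $\Pi(A)$ congruent half-open boxes, which we call \emph{$A$-cells}.
\end{de}

Note that $\Pi_{n+1}(A)=\Pi(A)$ and $\Pi_{n-1}(A)=\Pi(A)/\min_iA_i$.

\begin{de}
For a weight $A$ and $\theta\in\RR^n$, define a Euclidean norm on $\cP_{n+1}$ by
\[
\norm{P}_{A,\theta}^2:=|P|^2+\sum_{i=1}^nA_i^2|P(\theta_i)|^2.
\]
Let $\mu_k(A,\theta)$ be the last successive minimum of $\Lambda_k$ for this norm, that is, the least $\mu$ such that $\Lambda_k$ contains $k$ linearly independent elements of norm at most $\mu$.
\end{de}

If $\theta$ and $\xi$ lie in the same $A$-cell, then $|\theta_i-\xi_i|\le2/A_i$, and hence $A_i|P(\theta_i)-P(\xi_i)|\ll|P|$. This gives the following.

\begin{observation}\label{obs: constant on cells}
If $\theta$ and $\xi$ lie in the same $A$-cell, then $\norm{P}_{A,\theta}\asymp\norm{P}_{A,\xi}$ for all $P\in\cP_{n+1}$. In particular, $\mu_k(A,\theta)\asymp\mu_k(A,\xi)$.
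\end{observation}

For $f\in\cF^*(X)$ and $\theta=\theta(f)$, let $\sigma_i:K_f\to\CC$ be the embedding with $\sigma_i(\vartheta)=\theta_i$.

\begin{prop}[Duality criterion]\label{prop: duality}
Let $f\in\cF^*(X)$ and let $A$ be a weight. If some $\alpha\in R_f\setminus\ZZ$ satisfies $|\sigma_i(\alpha)|\le A_i$ for all $i$, then $\mu_{n-1}(A,\theta(f))\gg X$.
\end{prop}

\begin{proof}
Let $\theta=\theta(f)$, and consider the linear functional on $\cP_{n-1}$ given by
\[
\ell(P):=\sum_{i=1}^n\frac{\sigma_i(\alpha)P(\theta_i)}{f'(\theta_i)}.
\]
By \eqref{eq: sizes}, $|\ell(P)|\ll\norm{P}_{A,\theta}/X$.

Since $f(x)/(x-\vartheta)=\sum_{k=0}^{n-1}b_kx^{n-1-k}$, Euler's formula for the dual of a power basis \cite[Chapter III, Proposition 2.4]{Neukirch} shows that for $0\le j,k\le n-1$,
\[
\Tr\left(\frac{b_k\vartheta^j}{f'(\vartheta)}\right)=
\begin{cases}1&\text{if }j+k=n-1,\\0&\text{otherwise.}\end{cases}
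\]
Write $\alpha=m_0+\sum_{k=1}^{n-1}m_kb_k$ with $m_k\in\ZZ$. The term $m_0$ is a rational multiple of $b_0=f_0$, so $\ell(x^j)=m_{n-1-j}$ for $0\le j\le n-2$. Thus $\ell$ takes integer values on $\Lambda_{n-1}$, and it is nonzero because $\alpha\notin\ZZ$. Among any $n-1$ linearly independent elements of $\Lambda_{n-1}$ there is therefore one with $|\ell(P)|\ge1$, and its norm is $\gg X$.
\end{proof}

\section{Successive minima}\label{sec: minima}

Here we show that, for most $\theta$, the lattice $\Lambda_k$ is close to being balanced with respect to $\norm{\cdot}_{A,\theta}$. It is important that the estimate is uniform in $A$.

\begin{prop}\label{prop: minima}
There is $0<\gamma\le1$, depending only on $n$, such that for every weight $A$, every $2\le k\le n+1$ and every $T>0$,
\[
\left|\left\{\theta\in U:\mu_k(A,\theta)\ge T\,\Pi_k(A)^{1/k}\right\}\right|\ll T^{-\gamma}.
\]
\end{prop}

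We need the polynomial case of quantitative nondivergence. It is obtained by applying \cite[Theorem 5.2]{KM} to the positive square root of the Gram matrix of the norm. The required $(C,\alpha)$-goodness of polynomials is proved in \cite[\S3]{BKM}. The covolume of a subgroup is always taken in its real span.

\begin{thm}[Kleinbock--Margulis]\label{thm: KM}
Let $B\subset\RR^n$ be a ball, let $k,l$ be positive integers, and let $\rho>0$. There are $C_0,\gamma_0>0$, depending only on these data, with the following property. Let $(\norm{\cdot}_\theta)_{\theta\in\RR^n}$ be a continuous family of Euclidean norms on $\RR^k$. Assume that for every nonzero subgroup $\Delta\subset\ZZ^k$,
\begin{enumerate}
\item the square of the covolume of $\Delta$ is a polynomial in $\theta$ of degree at most $l$, and
\item the covolume of $\Delta$ is at least $\rho$ at some point of $B$.
\end{enumerate}
Then, for every $\varepsilon>0$, the set of $\theta\in B$ for which $\ZZ^k$ has a nonzero vector of norm less than $\varepsilon$ has measure at most $C_0\varepsilon^{\gamma_0}$.
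\end{thm}

For a subgroup $\Delta\subset\Lambda_{n+1}$, let $d_\Delta(\theta)$ be its covolume with respect to $\norm{\cdot}_{A,\theta}$.

\begin{lem}\label{lem: covolumes}
Let $\Delta\subset\Lambda_{n+1}$ have rank $j\ge1$. Then $d_\Delta^2$ is a polynomial on $\RR^n$ of degree at most $2n(n+1)$, and $\sup_Ud_\Delta\gg\Pi_j(A)$. Moreover, for all $\theta\in U$ and $k\le n+1$,
\[
d_{\Lambda_k}(\theta)\ll\Pi_k(A),\qquad d_{\Lambda_{n+1}}(\theta)\gg\Pi(A).
\]
\end{lem}

\begin{proof}
Let $g_1,\dots,g_j$ be a basis of $\Delta$. Let $N$ be the complex $(2n+1)\times j$ matrix whose $a$-th column consists of the $n+1$ coefficients of $g_a$ and the $n$ numbers $A_ig_a(\theta_i)$. Conjugate coordinates have equal weights, so $N^*N$ is real and is the Gram matrix of the basis. By the Cauchy--Binet formula, $d_\Delta^2$ is the sum of the squared absolute values of the $j\times j$ minors of $N$. This gives the degree bound. Applied to the monomial basis of $\Lambda_k$, it also gives $d_{\Lambda_k}\ll\Pi_k(A)$ on $U$.

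For the monomial basis of $\Lambda_{n+1}$, take the row of the coefficient of $x^n$ and the $n$ weighted rows. The absolute value of this minor is $\Pi(A)\prod_{i<i'}|\theta_i-\theta_{i'}|$, which is $\gg\Pi(A)$ on $U$. This proves the last inequality, and with it the bound on $\sup_Ud_\Delta$ for $j=n+1$.

Let $j\le n$, and let $I$ be a set of indices of $j$ largest weights. The corresponding minor is $\Pi_j(A)\,G(\theta_1,\dots,\theta_n)$, where
\[
G(z_1,\dots,z_n):=\det\left(g_a(z_i)\right)_{i\in I,\ 1\le a\le j}.
\]
The polynomial $G$ has integer coefficients and degree at most $n^2$. It is nonzero because $g_1,\dots,g_j$ are linearly independent. Now $\theta_1,\dots,\theta_n$ are $\CC$-linearly independent linear forms on $\RR^n$, and $U$ has nonempty interior. Hence $G\mapsto\sup_{\theta\in U}|G(\theta_1,\dots,\theta_n)|$ is a norm on the finite-dimensional space of polynomials of degree at most $n^2$. Such a norm is bounded below on the nonzero polynomials with integer coefficients. Thus $\sup_Ud_\Delta\gg\Pi_j(A)$.
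\end{proof}

\begin{proof}[Proof of Proposition \emph{\ref{prop: minima}}]
Equip $\cP_k$ with the norms $\Pi_k(A)^{-1/k}\norm{\cdot}_{A,\theta}$, and fix a ball $B\supset U$. For $j\le k$ we have $\Pi_j(A)\ge\Pi_k(A)^{j/k}$. So, by Lemma \ref{lem: covolumes}, Theorem \ref{thm: KM} applies with $l$ and $\rho$ independent of $A$. Outside a subset of $U$ of measure $O(\varepsilon^{\gamma_0})$, the first minimum of $\Lambda_k$ in the rescaled norm is at least $\varepsilon$. The covolume of $\Lambda_k$ in this norm is $O(1)$ on $U$. By Minkowski's second theorem, the last minimum is then $O(\varepsilon^{1-k})$. Take $\varepsilon$ to be a sufficiently large constant multiple of $T^{-1/(k-1)}$. This proves the claim for $T\ge1$, and for $T<1$ the claim is trivial.
\end{proof}

\section{Counting polynomials with roots in small cells}\label{sec: counting}

We now pass from measures of sets of roots to numbers of integer polynomials. The sides of a cell may be much shorter than $1/X$, the distance by which a root typically moves when a coefficient changes by $1$. So we do not estimate the number of polynomials in every cell. We obtain an asymptotic formula in most cells, and control the others by comparison with \eqref{eq: total}.

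\begin{prop}\label{prop: counting}
There is $\eta>0$, depending only on $n$, such that for every weight $A$ with $\Pi(A)\le X^n$ and every union $E$ of $A$-cells,
\[
\#\{f\in\cF(X):\theta(f)\in E\}\ll X^{n+1}\left(|E|+X^{-\eta}\right).
\]
\end{prop}

Fix such a weight $A$, and set $\kappa:=1/(2n+2)$.

\begin{de}
An $A$-cell is \emph{regular} if it contains a point $\xi$ with $\mu_{n+1}(A,\xi)\le X^{1-\kappa}$.
\end{de}

\begin{lem}\label{lem: regular}
If $Z$ is a regular cell, then
\[
\#(\widehat Z\cap\Lambda_{n+1})=\left(1+O(X^{-\kappa})\right)\vol(\widehat Z).
\]
\end{lem}

\begin{proof}[Proof of Proposition \emph{\ref{prop: counting}} assuming Lemma \emph{\ref{lem: regular}}]
Let $W$ be the union of the cells that are not regular. We have $\Pi(A)^{1/(n+1)}\le X^{1-2\kappa}$. Hence Proposition \ref{prop: minima}, with $k=n+1$ and $T=X^\kappa$, gives $|W|\ll X^{-\kappa\gamma}$. Sum Lemma \ref{lem: regular} over the regular cells and subtract the result from \eqref{eq: total}. We obtain
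\[
\#(\widehat W\cap\Lambda_{n+1})=\vol(\widehat W)+O(X^{n+1-\kappa})\ll X^{n+1-\kappa\gamma}.
\]
By Lemma \ref{lem: regular} and \eqref{eq: sizes}, the regular cells contained in $E$ account for $O(X^{n+1}|E|)$ polynomials. So we may take $\eta=\kappa\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \emph{\ref{lem: regular}}]
Set $\mu:=X^{1-\kappa}$ and choose $\xi\in Z$ with $\mu_{n+1}(A,\xi)\le\mu$. In this proof, distances in $\cP_{n+1}$ are measured by $\norm{\cdot}:=\norm{\cdot}_{A,\xi}$. We extend this norm to complex polynomials by the same formula.

Let $\psi:[0,1]^{n+1}\to\cP_{n+1}$ be the coordinatewise affine map onto $[X,2X]\times\overline Z$, followed by $\Phi$. We claim that $\psi$ is $O(X)$-Lipschitz. For $\theta\in\overline Z$ we have $A_j|\xi_j-\theta_j|\le2$ for all $j$, and therefore
\[
\Big\|\prod_j(x-\theta_j)\Big\|\ll1,\qquad\Big\|\prod_{j\ne i}(x-\theta_j)\Big\|\ll A_i.
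\]
The derivative of $\psi$ in the first variable is $X$ times the first product. The derivative in a variable that belongs to $\theta_i$ is the second product times a scalar of size $O(X/A_i)$, plus the conjugate term when $\theta_i$ is a complex coordinate. So all partial derivatives have norm $O(X)$, as claimed.

The Jacobian of $\psi$ does not vanish, so $\psi$ maps the open cube to an open set. Hence $\partial\widehat Z$ lies in the image of the boundary of the cube. By the Lipschitz bound, $\partial\widehat Z$ is covered by $O((X/\mu)^n)$ balls of radius $\mu$.

The Voronoi cells of $\Lambda_{n+1}$ tile $\cP_{n+1}$. They are convex, have volume $1$, and have diameter $O(\mu)$ by the choice of $\xi$. The difference between $\#(\widehat Z\cap\Lambda_{n+1})$ and $\vol(\widehat Z)$ is at most the total volume of the Voronoi cells meeting $\partial\widehat Z$. These lie in $O((X/\mu)^n)$ balls of radius $O(\mu)$. By Lemma \ref{lem: covolumes}, each such ball has volume
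\[
\ll\mu^{n+1}/d_{\Lambda_{n+1}}(\xi)\ll\mu^{n+1}/\Pi(A).
\]
The difference is therefore $O(X^n\mu/\Pi(A))$. Since $\vol(\widehat Z)\asymp X^{n+1}/\Pi(A)$, the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{thm: lower} and \ref{thm: pisot}}\label{sec: proof lower}

For a weight $A$, let $N(A)$ be the number of $f\in\cF^*(X)$ for which some $\alpha\in R_f\setminus\ZZ$ satisfies $|\sigma_i(\alpha)|\le A_i$ for all $i$. Set $\beta:=\gamma/(n-1)$.

\begin{prop}\label{prop: one box}
If $\Pi(A)\le X^n$, then
\[
\frac{N(A)}{X^{n+1}}\ll\left(\frac{\Pi(A)}{X^{n-1}\min_iA_i}\right)^{\beta}+X^{-\eta}.
\]
\end{prop}

\begin{proof}
Let $E$ be the union of the $A$-cells that contain $\theta(f)$ for some $f$ counted by $N(A)$. By Proposition \ref{prop: duality} and Observation \ref{obs: constant on cells}, $\mu_{n-1}(A,\theta)\gg X$ for every $\theta\in E$. Proposition \ref{prop: minima} with $k=n-1$ now gives
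\[
|E|\ll\left(\Pi_{n-1}(A)^{1/(n-1)}/X\right)^{\gamma}.
\]
Since $\Pi_{n-1}(A)=\Pi(A)/\min_iA_i$, the result follows from Proposition \ref{prop: counting}.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm: lower}}]
Let $0<\delta\le1$. Call $f\in\cF^*(X)$ \emph{bad} if some $\alpha\in R_f\setminus\ZZ$ has $M(\alpha)\le\delta X^{n-1}$. Such an $\alpha$ generates $K_f$, so $M(\alpha)=\prod_i\max(1,|\sigma_i(\alpha)|)$. Rounding each factor up to a power of $2$, we find a weight $A$ such that $f$ is counted by $N(A)$ and
\begin{equation}\label{eq: relevant weights}
\Pi(A)\le2^n\delta X^{n-1}\le X^n.
\end{equation}

We sum Proposition \ref{prop: one box} over the weights satisfying \eqref{eq: relevant weights}. A weight is determined by its first $r+s\ge2$ entries, and each of them takes $O(\log X)$ values. So the second terms contribute $O((\log X)^{r+s}X^{-\eta})$. To sum the first terms, choose an index $p\le r+s$ at which the minimum is attained, and another index $q\le r+s$. Fix the remaining $r+s-2$ entries. For fixed $A_p$, the sum over $A_q$ is at most a geometric series, and by \eqref{eq: relevant weights} it is $O((\delta/A_p)^\beta)$. The sum of these bounds over $A_p\in\{1,2,4,\dots\}$ is $O(\delta^\beta)$. Altogether,
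\begin{equation}\label{eq: bad}
\frac{\#\{f\in\cF^*(X):f\text{ is bad}\}}{X^{n+1}}\ll\delta^\beta(\log X)^{r+s-2}+(\log X)^{r+s}X^{-\eta}.
\end{equation}

Take $\delta=\delta_0(\log X)^{-(r+s-2)/\beta}$, where $\delta_0>0$ is a sufficiently small constant. By \eqref{eq: bad} and Corollary \ref{cor: many fields}, for every large $X$ some $f\in\cF^*(X)$ is not bad. By \eqref{eq: maximal}, the field $K=K_f$ satisfies
\[
M(\cO_K)>\delta X^{n-1}\gg\frac{D_K^{1/2}}{(\log D_K)^{(r+s-2)/\beta}}.
\]
Since $D_K\asymp X^{2n-2}$, letting $X\to\infty$ produces infinitely many fields.
\end{proof}

In these fields $M(\vartheta)\ll X\asymp D_K^{1/(2n-2)}$, which justifies Remark \ref{rem: gap}.

\begin{proof}[Proof of Theorem \emph{\ref{thm: pisot}}]
Repeat the previous proof, considering only those $\alpha$ that have absolute value greater than $1$ at a single place. The weights that arise have just one entry different from $1$ among the first $r+s$. So the sum of the first terms is at most $r+s$ geometric series, and the right-hand side of \eqref{eq: bad} becomes $\delta^\beta+X^{-\eta}\log X$. We may then take $\delta$ to be a small constant.
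\end{proof}

\section{Example \ref{ex: CM}}\label{sec: example}

The following argument is standard; compare \cite{Silverman} and \cite[\S2.3]{AVW}. Let $K$ be a CM field with maximal totally real subfield $F$, and let $\alpha\mapsto\bar\alpha$ be the nontrivial automorphism of $K/F$. If $\alpha\in\cO_K$ generates $K$, then $(\alpha-\bar\alpha)^2$ is a nonzero element of the relative discriminant $\mathfrak d_{K/F}$. Since $|\bar\alpha|_v=|\alpha|_v$ at each of the $s$ places of $K$,
\[
\frac{D_K}{D_F^2}=N(\mathfrak d_{K/F})\le\prod_v|\alpha-\bar\alpha|_v^2\le4^s\prod_v|\alpha|_v^2\le4^sM(\alpha).
\]
This is the inequality of Example \ref{ex: CM}. Fixing $F$ and letting $K$ vary, we get $M(\cO_K)\gg D_K$ for infinitely many CM fields of each even degree.

\end{document}
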